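\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
{-3.25ex\@plus -1ex \@minus -.2ex}{-0.01mm}{\normalfont\large\bfseries}}
\makeatother

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{remark}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\La}{\Lambda}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cok}{\operatorname{Coker}}
\newcommand{\Spec}{\operatorname{Spec}}
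\newcommand{\Eu}{\operatorname{Eu}}
\def\proof{\medskip\noindent{\it Proof --- \ }}
\def\cqfd{\hfill$\Box$\bigskip}

\begin{document}

\title{\bf Semicanonical bases and characteristic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the conjecture of Geiss, Leclerc and Schr\"oer that the expansion of the canonical basis on the semicanonical basis is given by the multiplicities of characteristic cycles. It fails in types $D_n\ (n\ge 6)$, $E_7$ and $E_8$, and in type $E_8$ it fails even modulo~$2$. The counterexamples come from Frobenius categories of modules over preprojective algebras whose quivers contain a triangulated M\"obius band.
\end{abstract}

\section{Introduction}

\subsection{}
Let $Q$ be a Dynkin quiver with vertex set $I$, and let $\mathfrak n$ be a maximal nilpotent subalgebra of the corresponding simple Lie algebra, with Chevalley generators $e_i$. For $d\in\N^I$, let $E_d$ be the space of representations of $Q$ on the $I$-graded space $\C^d$. The base change group $G_d$ has finitely many orbits in $E_d$.

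Let $\bi=(i_1,\ldots,i_r)\in I^r$ and $\ba\in\N^r$. A \emph{flag of type} $(\bi,\ba)$ is a chain of graded subspaces $0=F_0\subseteq\cdots\subseteq F_r=\C^d$ such that $F_k/F_{k-1}$ has dimension $a_k$ and is concentrated at $i_k$. The pairs $(x,F)$, where $x\in E_d$ preserves $F$, form a smooth variety $\tE_{\bi,\ba}$ with a proper map $\pi$ to $E_d$. Put
\[
\theta_{\bi,\ba}(x)=\chi(\pi^{-1}(x)).
\]
We identify the weight space $U(\mathfrak n)_d$ with the space of $G_d$-invariant functions on $E_d$, in such a way that $e_{i_1}^{(a_1)}\cdots e_{i_r}^{(a_r)}=\theta_{\bi,\ba}$, see \cite{L91}.

Each orbit $O$ gives two such functions. The first one, $b_O$, is the stalk Euler characteristic of $\mathrm{IC}(\overline O)$, normalized to be $1$ on $O$. The $b_O$ form the \emph{canonical basis} at $q=1$. The second one is the local Euler obstruction $\Eu_O$ of $\overline O$. By Kashiwara's index theorem,
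\begin{equation}\label{index}
b_O=\sum_{O'}(-1)^{\dim O-\dim O'}\mu_{O',O}\,\Eu_{O'},
\end{equation}
where $\mu_{O',O}\in\N$ is the multiplicity of the conormal variety $Z_{O'}=\overline{T^*_{O'}E_d}$ in the characteristic cycle of $\mathrm{IC}(\overline O)$.

\subsection{}
Let $\La$ be the preprojective algebra of $Q$, and let $\La_d\subset E_d\times E_d^*$ be the variety of $\La$-modules of dimension vector $d$. Its irreducible components are the $Z_O$, and they all have dimension $\dim E_d$. For $M\in\La_d$, let $\F_{M,\bi,\ba}$ be the scheme of flags of submodules of $M$ of type $(\bi,\ba)$. Lusztig's \emph{semicanonical basis} $\{f_O\}$ of $U(\mathfrak n)$ \cite{L00} is characterized by
\begin{equation}\label{semi}
\theta_{\bi,\ba}=\sum_O\chi(\F_{M_O,\bi,\ba})\,f_O,
\end{equation}
where $M_O$ is a general point of $Z_O$. Define integers $s_{O',O}$ by $b_O=\sum_{O'}s_{O',O}f_{O'}$.

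\subsection{}
Kashiwara and Saito \cite{KS} found a reducible characteristic cycle in type $A_5$. Geiss, Leclerc and Schr\"oer observed that the canonical and semicanonical bases differ in the matching way at the same place. This led them \cite[\S1.5]{GLS05} to a quiver analogue of a conjecture made by Lusztig for Weyl groups \cite[4.17]{L97}. We state it with the signs of Deng and Xu \cite{DX}.

\begin{Conj}\label{conj}
We have $s_{O',O}=(-1)^{\dim O-\dim O'}\mu_{O',O}$ for all $O,O'$. Equivalently, $f_O=\Eu_O$ for all $O$.
\end{Conj}

Deng and Xu proved the conjecture in type $A_2$, and reduced the general type $A$ case to a vanishing statement for nearby cycles. Fang, Lan and Li \cite{FLL} proved that the matrix $(s_{O',O})$ is unitriangular, as the conjecture predicts. Hennecart \cite{H} showed that characteristic cycles identify $U(\mathfrak n)$ with an algebra structure on the top Borel--Moore homology of the varieties $\La_d$. In that language, the conjecture says that the semicanonical basis consists, up to sign, of the fundamental classes $[Z_O]$. We know of no earlier counterexample.

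\subsection{}
Our construction has a parallel in Leclerc's work on open Richardson varieties \cite{Le}. He uses torsion pairs to cut out of $\mathrm{mod}(\La)$ a Frobenius subcategory suited to a given variety. The subcategory is controlled by an explicit cluster-tilting object, and it selects a part of the dual semicanonical basis because it contains the general points of certain components $Z_O$.

We choose a torsion-free class, of a kind that also appears in \cite{Le}, so that the quiver with potential of its cluster-tilting object contains a prescribed configuration of triangles. This produces general modules whose flag schemes are finite and can be computed by hand. The semicanonical basis counts the points of such a scheme. The characteristic cycle counts them with a sign and a multiplicity. A M\"obius band makes the sign wrong, and a branched configuration produces a double point.

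The passage from flags to quiver Grassmannians is due to Geiss, Leclerc and Schr\"oer \cite{GLS12}, and the use of general presentations follows \cite{GLS12,P}. The choice of configurations was guided by an analogy with the Hilbert scheme of points of $\C^3$, where the parity conjecture and the constancy of the Behrend function both fail \cite{GGGL,JKS}.

\subsection{}
Our result is the following. The orientation of $Q$ is arbitrary.

\begin{Thm}\label{main}
\begin{itemize}
\item[(i)] In types $D_n\ (n\ge6)$, $E_7$ and $E_8$, there is an orbit $O$ such that $f_O$ is not a scalar multiple of $\Eu_O$. In particular Conjecture~\ref{conj} is false.
\item[(ii)] In type $E_8$, there are orbits $O,O'$ such that $s_{O',O}\not\equiv\mu_{O',O}\pmod 2$.
\end{itemize}
\end{Thm}

By (ii), no other choice of signs can repair the conjecture. Theorem~\ref{detailed} gives the coefficients which exhibit the failure. We do not decide the conjecture in types $A_n$, $D_4$, $D_5$, $E_6$, nor Lusztig's conjecture for Weyl groups.

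Section~\ref{micro} computes the coefficient of $\Eu_O$ in a monomial when the flag scheme is finite and curvilinear. Section~\ref{cat} describes flag schemes of general modules by means of a cluster-tilting object. Section~\ref{thin} studies the two configurations, and Section~\ref{ex} finds them in types $D_6$ and $E_8$.

\section{A microlocal count of flags}\label{micro}

In this section $(\bi,\ba)$ is fixed and omitted from the notation. We write $\theta=\sum_O m_O\Eu_O$.

\subsection{}
Fix an orbit $O$, a point $x\in O$, and a linear complement $N$ of $T_xO$ in $E_d$. Since $\pi$ is equivariant, it is transverse to $x+N$ along $\pi^{-1}(x)$. Hence $\widetilde N=\pi^{-1}(x+N)$ is smooth near $\pi^{-1}(x)$, of dimension
\[
n=\dim\tE-\dim O.
\]
For $\xi$ in the conormal space $(T_xO)^\perp\cong N^*$, let $M_\xi$ be the $\La$-module $(x,\xi)$, and let $h_\xi$ be the function $\langle\xi,\pi-x\rangle$ on $\widetilde N$.

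\begin{Lem}\label{crit}
Let $\xi$ be general.
\begin{itemize}
\item[(a)] The scheme-theoretic intersection of $\pi^{-1}(x)$ with the critical scheme of $h_\xi$ is $\F_{M_\xi}$.
\item[(b)] Every critical point of $h_\xi$ close enough to $\pi^{-1}(x)$ lies in $\pi^{-1}(x)$.
\item[(c)] If $\Phi_y$ denotes the Milnor fibre of $h_\xi$ at $y$, then
\[
m_O=\int_{y\in\pi^{-1}(x)}\bigl(1-\chi(\Phi_y)\bigr)\,d\chi .
\]
\end{itemize}
\end{Lem}

\proof
The image of $d\pi$ at $(x',F)$ is $E^F+\mathrm{Lie}(G_d)\cdot x'$, where $E^F\subseteq E_d$ is the subspace preserving $F$. A covector $\eta$ annihilates the second summand if and only if $(x',\eta)\in\La_d$. It annihilates the first one if and only if it preserves $F$, when regarded as a collection of maps along the opposite arrows.

By transversality, $(x',F)\in\widetilde N$ is critical for $h_\xi$ if and only if some $\eta$ with $\eta|_N=\xi|_N$ annihilates the image of $d\pi$. This $\eta$ is unique and depends continuously on the critical point. If $x'=x$, then $\eta$ annihilates $T_xO$, so $\eta=\xi$. The same argument applies to points with values in any $\C$-algebra, which proves (a).

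As $\xi$ is general, the set $\La_d$ coincides near $(x,\xi)$ with the conormal bundle of $O$. So a critical point close to $\pi^{-1}(x)$ has $x'\in O\cap(x+N)$ close to $x$, that is, $x'=x$. This proves (b).

Let $L$ be the complex link of $O$, the intersection of $x+N$ with a small ball around $x$ and a nearby level set of $\xi$. The coefficient of $\Eu_O$ in an invariant function $\alpha$ is its normal Morse index $\alpha(x)-\int_L\alpha\,d\chi$, see \cite{ST}. Nearby cycles commute with proper direct images, so $\int_L\theta\,d\chi=\int_{\pi^{-1}(x)}\chi(\Phi_y)\,d\chi$. This proves (c).
\cqfd

\subsection{}
A finite scheme is \emph{curvilinear} if its local rings are of the form $\C[z]/(z^k)$.

\begin{Prop}\label{count}
Suppose that $\F_M$ is finite and curvilinear for general $M\in Z_O$. Then, for such $M$,
\[
m_O=(-1)^{\dim\tE-\dim O}\,\mathrm{length}(\F_M).
\]
\end{Prop}

\proof
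By Lemma~\ref{crit}, each $y\in\F_{M_\xi}$ is an isolated critical point of $h_\xi$. If $\nu_y$ is its Milnor number, then $1-\chi(\Phi_y)=(-1)^n\nu_y$, and the other points of $\pi^{-1}(x)$ contribute $0$. Since $\nu_y$ is the length of the critical scheme at $y$, it suffices to show that this scheme coincides with $\F_{M_\xi}$ at $y$.

Choose linear coordinates on $N$, and write $h_\xi=\sum_j\xi_jg_j$, where the $g_j$ are the coordinates of $\pi-x$. By Lemma~\ref{crit}(a), we have to show that each $g_j$ belongs to the Jacobian ideal of $h_\xi$ at $y$. Restricting $\xi$ to a dense open set, we may assume that $y=y(\xi)$ is locally a holomorphic function of $\xi$, and that $\nu=\nu_{y(\xi)}$ is locally constant.

Differentiating $dh_\xi(y(\xi))=0$ with respect to $\xi_j$ shows that $dg_j(y)$ lies in the image of the Hessian of $h_\xi$. Hence $dg_j(y)$ vanishes on the kernel of the Hessian, and this kernel is the tangent space of $\F_{M_\xi}$ at $y$. By hypothesis it has dimension at most $1$.

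If $\nu=1$ there is nothing to prove. Otherwise we apply the splitting lemma with parameters. Since $\nu$ is constant and $h_\xi(y(\xi))=0$, it gives local coordinates, depending holomorphically on $\xi$, in which
\[
h_\xi=z_1^2+\cdots+z_{n-1}^2+z_n^{\nu+1}.
\]
Differentiating with respect to $\xi_j$ expresses $g_j$ as a combination of $z_1,\ldots,z_{n-1},z_n^\nu$, as required.
\cqfd

\section{Flags of general modules}\label{cat}

\subsection{}
Let $\bi=(i_1,\ldots,i_r)$ be a reduced word containing every letter of $I$. For a position $k$, let $k^-$ be the previous position carrying the letter $i_k$. For $j$ adjacent to $i_k$, let $k(j)$ be the last position before $k$ carrying the letter $j$. Spaces and numbers indexed by a non-existent position are zero. A position is \emph{final} if its letter does not occur later.

Let $\epsilon_i\in\La$ be the vertex idempotents, and put
\[
J_i=\La(1-\epsilon_i)\La,\qquad J_{\le k}=J_{i_1}\cdots J_{i_k},\qquad
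T_k=(\La/J_{\le k})\,\epsilon_{i_k},\qquad T=\bigoplus_kT_k.
\]
The module $\La/J_{\le r}$ is the sum of the $T_k$ with $k$ final. For every module $M$ we have
\[
\Hom(T_k,M)=\{m\in\epsilon_{i_k}M\mid J_{\le k}\,m=0\}.
\]
Inclusion and multiplication by the arrows of $\La$ give maps
\begin{equation}\label{maps}
\Hom(T_{k^-},M)\to\Hom(T_k,M),\qquad \Hom(T_k,M)\to\Hom(T_{k(j)},M),
\end{equation}
which are induced by endomorphisms of $T$. We regard $\Hom(T,M)$ as a module over $\E=\End(T)^{\rm op}$.

\subsection{}
We shall use words of a special shape. For each $i\in I$, take a finite non-empty set of integers in arithmetic progression of difference $2$, with opposite parities for adjacent letters. Write a symbol $i_p$ for each $p$ in the set attached to $i$, and list all the symbols by increasing $p$. We call the resulting word a \emph{lattice word}, and we use the symbols as names for its positions. Thus $i_p$ is non-final if and only if $i_{p+2}$ is a position.

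Let $\Gamma$ be the quiver whose vertices are the non-final positions, with all the arrows
\[
i_p\to i_{p+2},\qquad i_p\to j_{p-1}\quad(j\mbox{ adjacent to }i)
\]
between them. A \emph{triangle} is a cycle $i_p\to i_{p+2}\to j_{p+1}\to i_p$ in $\Gamma$.

\begin{Thm}[{\cite[Ch.~III]{BIRS}, \cite[\S6]{BIRSm}}]\label{birs}
\begin{itemize}
\item[(a)] The submodules of direct sums of copies of $\La/J_{\le r}$ form a Frobenius category, in which $T$ is a cluster-tilting object. In particular $\Ext^1_\La(T,T)=0$.
\item[(b)] The algebra $\E$ is generated by its vertex idempotents and the endomorphisms inducing the maps~(\ref{maps}).
\item[(c)] If $\bi$ is a lattice word, the quotient of $\E$ by the idempotents of the final positions is the Jacobian algebra of $\Gamma$, for a potential which is the sum of all triangles with coefficients $\pm1$.
\end{itemize}
\end{Thm}

The category in (a) is one of the torsion-free classes $\mathcal C^v$ of \cite{Le}. The Dynkin case is covered by these references, because $T$ does not change when vertices are added to $Q$. For a general reduced word, the potential of \cite{BIRSm} is a signed sum of cycles made of two oblique arrows and a horizontal path. For a lattice word, those which avoid the final positions are exactly the triangles. The potential is then homogeneous and $\E$ is finite-dimensional, so no completion is needed in (c).

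\subsection{}
The next lemma is a scheme-theoretic form of a result of \cite{GLS12}.

\begin{Lem}\label{flags}
Let $M$ be a module annihilated by $J_{\le r}$, and let $\delta\in\N^r$ vanish at the final positions. Put
\begin{equation}\label{type}
n_k=\dim\Hom(T_k,M)-\delta_k,\qquad a_k=n_k-n_{k^-}.
\end{equation}
Then $\F_{M,\bi,\ba}$ is isomorphic to the scheme of quotient $\E$-modules of $\Hom(T,M)$ of dimension vector $\delta$. (Both are empty if some $a_k<0$.)
\end{Lem}

\proof
A flag $F$ is determined by the subspaces $U_k=\epsilon_{i_k}F_k$. They satisfy $\dim U_k=n_k$ and $U_{k^-}\subseteq U_k$, and $U_k=\epsilon_{i_k}M$ if $k$ is final. The $F_k$ are submodules if and only if each arrow $i_k\to j$ of $\La$ maps $U_k$ into $U_{k(j)}$. In this case $J_{i_k}F_k\subseteq F_{k-1}$, so $U_k\subseteq\Hom(T_k,M)$. By Theorem~\ref{birs}(b), these conditions say that $\bigoplus_kU_k$ is an $\E$-submodule of $\Hom(T,M)$, with quotient of dimension vector $\delta$. The argument is valid over any $\C$-algebra.
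\cqfd

\subsection{}
Let $T',T''\in\mathrm{add}(T)$, and suppose that there is an injective map $T''\to T'$. Let $d$ be the difference of the dimension vectors of $T'$ and $T''$.

\begin{Lem}\label{generic}
There is a component $Z_O$ of $\La_d$ with the following property. For every dense open set $\mathcal U\subseteq\Hom(T'',T')$ of injective maps, the general module of $Z_O$ is isomorphic to $\Cok\phi$ for some $\phi\in\mathcal U$. Moreover, for injective $\phi$,
\begin{equation}\label{pres}
0\to\Hom(T,T'')\to\Hom(T,T')\to\Hom(T,\Cok\phi)\to0
\end{equation}
is exact.
\end{Lem}

\proof
The exactness follows from $\Ext^1_\La(T,T'')=0$. Write $[A,A']=\dim\Hom(A,A')$. Let $\mathcal Y$ be the variety of pairs $(\phi,\psi)$, where $\phi\in\mathcal U$ and $\psi\colon T'\to\C^d$ is a graded linear surjection with kernel $\phi(T'')$. It is irreducible of dimension $[T'',T']+\dim G_d$, and it maps to $\La_d$.

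In the fibre over $M$, the map $\psi$ is a homomorphism $T'\to M$, and $\phi$ is an isomorphism onto its kernel. So a non-empty fibre has dimension at most
\[
[T',M]+[T'',T'']=[T',T']-[T',T'']+[T'',T''].
\]
Hence the image of $\mathcal Y$ has dimension at least
\[
\dim G_d+[T'',T']+[T',T'']-[T',T']-[T'',T''].
\]
By Crawley-Boevey's formula \cite[Lemma~1]{CB}, if $\Ext^1_\La(A,A')=0$ then $[A,A']+[A',A]$ is the value of the symmetric Cartan form $(\cdot,\cdot)$ on the dimension vectors. Our lower bound is therefore $\dim G_d-\frac12(d,d)=\dim E_d$. Thus the image is dense in a component of $\La_d$. This component does not depend on $\mathcal U$, since any two choices of $\mathcal U$ have dense intersection.
\cqfd

\section{M\"obius bands and tripods}\label{thin}

From now on $\bi$ is a reduced lattice word.

\subsection{}
Let $S$ be a set of vertices of $\Gamma$, with characteristic function $\delta$, and let $\Gamma_S$ be the full subquiver on $S$. An arrow of $\Gamma_S$ is a \emph{rail} if it lies in exactly one triangle of $\Gamma_S$, and a \emph{rung} otherwise. Let $B$ be the set of rails, regarded also as a quiver with vertex set $S$.

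We assume that $B$ is connected and has no oriented cycle, and that no triangle contains two rails. The \emph{rung graph} $\GG$ has the rungs as vertices. It has one edge for each rail $\beta$, joining the two other sides $\rho_\beta,\rho'_\beta$ of the triangle containing $\beta$.

\begin{Def}\label{config}
\begin{itemize}
\item[(a)] $S$ is a \emph{M\"obius band} if every triangle contains a rail, $\GG$ is a cycle of odd length, and the underlying graph of $B$ is a cycle.
\item[(b)] $S$ is a \emph{tripod} if $\GG$ is a tree made of three paths of even positive length issuing from one vertex, and the three leaves $u,v,w$ of $\GG$ are the sides of the only triangle without a rail.
\end{itemize}
\end{Def}

An $\E$-module of dimension vector $\delta$, with a basis chosen at each vertex of $S$, assigns a scalar to each arrow of $\Gamma_S$. We denote the scalar by the same letter as the arrow. By Theorem~\ref{birs}(c), the scheme $\X$ of these modules is the critical scheme of
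\[
W=\sum_{\beta\in B}\pm\beta\,\rho_\beta\,\rho'_\beta+W_0,
\]
where $W_0=0$ for a M\"obius band and $W_0=\pm uvw$ for a tripod. Its equations are
\begin{align}
\rho_\beta\,\rho'_\beta&=0&&\mbox{for each rail }\beta,\label{E1}\\
\sum_{\beta\colon\rho\,-\,\rho'}\pm\beta\rho'+\frac{\partial W_0}{\partial\rho}&=0&&\mbox{for each rung }\rho,\label{E2}
\end{align}
where the sum runs over the edges of $\GG$ at $\rho$. Let $\X^\circ$ be the open subscheme where all rails are non-zero.

\subsection{}
Stratify $\X$ by the set $\Sigma$ of non-zero rungs. By (\ref{E1}), no two elements of $\Sigma$ are adjacent in $\GG$. Let $\partial\Sigma$ be the set of neighbours of elements of $\Sigma$. For $\rho\in\partial\Sigma$, equation (\ref{E2}) is a non-trivial affine equation in the rails joining $\rho$ to $\Sigma$, and different $\rho$ involve disjoint sets of rails. For $\rho\notin\partial\Sigma$ it reads $\partial W_0/\partial\rho=0$. So the stratum is either empty, or irreducible of dimension
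\begin{equation}\label{stratum}
|B|+|\Sigma|-|\partial\Sigma|.
\end{equation}

We shall use twice the following fact. A symmetric matrix whose non-zero entries sit exactly on the edges of a cycle of odd length is invertible. Indeed, its determinant is twice the product of the entries attached to the edges.

\begin{Lem}\label{band}
If $S$ is a M\"obius band, then $\X^\circ\cong(\C^*)^B$, and its complement in $\X$ has dimension less than $|B|$.
\end{Lem}

\proof
On $\X^\circ$, the equations (\ref{E2}) are a linear system in the rungs with invertible matrix, so all rungs vanish. In an odd cycle, a non-empty set $\Sigma$ of pairwise non-adjacent vertices has $|\partial\Sigma|>|\Sigma|$. We conclude by (\ref{stratum}).
\cqfd

\begin{Lem}\label{tripod}
If $S$ is a tripod, then $\X^\circ\cong(\C^*)^B\times\Spec\C[z]/(z^2)$ and $\dim\X=|B|$. The scheme $\X$ is smooth at the general point of every other component of dimension $|B|$.
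\end{Lem}

\proof
Call a rung even or odd according to its distance from the centre of $\GG$. The leaves are even and each odd rung has two neighbours. So the odd rungs are the edges of a tree $\mathcal T$ whose vertices are the even rungs.

On $\X^\circ$, the equations (\ref{E2}) for odd $\rho$ say that the even rungs are $\rho=c_\rho z$, where $z$ is one of them and the $c_\rho$ are signed Laurent monomials in the rails. Multiply the equation of each even $\rho$ by $c_\rho$ and add. The odd rungs cancel, and we get $3c_uc_vc_wz^2=0$. Hence $z^2=0$, and the derivatives of $W_0$ vanish. The equations of the even rungs then force all odd rungs to vanish, as one sees by starting from the leaves. Conversely, these values solve (\ref{E1}) and (\ref{E2}). This proves the first claim.

Consider a non-empty stratum, and split $\Sigma=\Sigma_0\sqcup\Sigma_1$ into even and odd rungs. If $\Sigma_1\ne\emptyset$, then $|\partial\Sigma_1|>|\Sigma_1|$, since a non-empty forest has more vertices than edges. If $\Sigma_1=\emptyset$, no leaf lies in $\partial\Sigma$, so $uv=vw=wu=0$ and $\Sigma$ contains at most one leaf. In both cases $\Sigma_0$ is a proper subset of the vertices of $\mathcal T$. Each of its connected components therefore has an outgoing edge, and $|\partial\Sigma_0|\ge|\Sigma_0|$.

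By (\ref{stratum}), the stratum has dimension at most $|B|$. Equality requires that $\Sigma_1=\emptyset$ and that each component of $\Sigma_0$ have exactly one outgoing edge. If $\Sigma\ne\emptyset$, this means that
\[
\Sigma=\{\rho_0,\rho_2,\ldots,\rho_{2k}\},
\]
where $\rho_0,\rho_1,\ldots,\rho_{2m}$ is an arm of $\GG$, read from its leaf to the centre, and $k<m$. Say $\rho_0=u$.

We bound the tangent space at a general point of this stratum, denoting tangent coordinates by dots. Equations (\ref{E1}) give $\dot\rho_1=\dot\rho_3=\cdots=\dot\rho_{2k+1}=0$. Let $R'$ be the set of rungs other than $\rho_0,\ldots,\rho_{2k+1}$. The equations (\ref{E2}) for $\rho\in R'$ linearize to a symmetric system in the $\dot\rho$ with $\rho\in R'$. Its graph is the part of $\GG$ on $R'$, together with an edge $vw$ of weight $\pm u\ne0$. This graph is an odd cycle through the centre, with the path $\rho_{2k+2},\ldots,\rho_{2m-1}$ attached.

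The equations at $\rho_{2k+2},\rho_{2k+4},\ldots,\rho_{2m-2}$ kill the odd rungs of this path. The equations on the cycle then kill the cycle, and the remaining equations kill the even rungs of the path. So $\dot\rho=0$ on $R'$. We are left with $|B|+k+1$ coordinates, for the rails and for $\Sigma$. The equations (\ref{E2}) at $\rho_1,\rho_3,\ldots,\rho_{2k+1}$ impose $k+1$ independent conditions on them. The tangent space thus has dimension at most $|B|$.
\cqfd

\subsection{}
Put $t=2$ for a M\"obius band and $t=1$ for a tripod. For $k\in S$, let $\gamma_k$ be $1$ minus the number of rails ending at $k$, and put
\[
g'_k=t\max(\gamma_k,0),\qquad g''_k=t\max(-\gamma_k,0).
\]
In both cases $\sum_k(g'_k-g''_k)=|S|-|B|$, since $|S|=|B|$ for a M\"obius band. Define
\[
T'=\bigoplus_{k\in S}T_k^{\,g'_k}\oplus(\La/J_{\le r})^{2\ell},\qquad
T''=\bigoplus_{k\in S}T_k^{\,g''_k}.
\]
By Theorem~\ref{birs}(a), we can take $\ell$ so large that $T''$ embeds in $T'$. Let $Z_O$ be the component given by Lemma~\ref{generic}. For general $M\in Z_O$, let $\ba$ be the type attached to $\delta$ by (\ref{type}), and let $\ba^0$ be the type attached to the zero vector.

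\begin{Prop}\label{schemes}
Let $M\in Z_O$ be general.
\begin{itemize}
\item[(a)] $\F_{M,\bi,\ba^0}$ is a reduced point.
\item[(b)] For a M\"obius band, $\F_{M,\bi,\ba}$ consists of two reduced points.
\item[(c)] For a tripod, $\F_{M,\bi,\ba}$ consists of one copy of $\Spec\C[z]/(z^2)$ and finitely many reduced points.
\end{itemize}
\end{Prop}

\proof
We may take $M=\Cok\phi$ with $\phi$ general. Part (a) is immediate from Lemma~\ref{flags}.

Let $\QQ$ be the scheme of quotients $X$ of the projective $\E$-module $\Hom(T,T')$ of dimension vector $\delta$. A map from this module to $X$ is a point of $\bigoplus_{k\in S}X_k^{g'_k}$. So $\QQ$ is the quotient of an open subset of $\X\times\C^{\sum g'_k}$ by a free action of $(\C^*)^S$, and
\[
\dim\QQ\le|B|+\sum_k g'_k-|S|=\sum_k g''_k.
\]
Let $\QQ^\circ$ be the open part lying over $\X^\circ$. Use the torus to normalize to $1$ the rails of a spanning tree of $B$ and, locally, one coordinate of $\C^{\sum g'_k}$. This shows that $\QQ^\circ$ is smooth in case (b), and is locally the product of a smooth variety with $\Spec\C[z]/(z^2)$ in case (c).

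Let $\mathcal V$ be the vector bundle on $\QQ$ with fibre $\bigoplus_{k\in S}X_k^{g''_k}$, of rank $\sum_kg''_k$. Each $\phi\in\Hom(T'',T')$ gives a section of $\mathcal V$. These sections generate $\mathcal V$, because $\Hom(T_k,T')\to X_k$ is onto. By (\ref{pres}) and Lemma~\ref{flags}, the zero scheme of the section $\phi$ is $\F_{M,\bi,\ba}$.

By the Bertini theorem, a general section has no zero on a given subvariety of dimension less than the rank. Its restriction to a given smooth subvariety of dimension equal to the rank has finitely many zeros, all transverse. By Lemmas~\ref{band} and~\ref{tripod}, the zero scheme is therefore finite. In case (b) it is reduced and contained in $\QQ^\circ$. In case (c) it is reduced outside $\QQ^\circ$, and each of its points in $\QQ^\circ$ is a copy of $\Spec\C[z]/(z^2)$.

It remains to count the points in $\QQ^\circ$. All rungs vanish at such a point, so $X$ is a module over the path algebra $\C B$, which is a quotient of $\E$. We must thus count the quotients of
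\[
Y=\C B\otimes_\E\Hom(T,M)
\]
of dimension vector $\delta$ with all rails non-zero. By (\ref{pres}), $Y$ is the cokernel of a general map $\bigoplus_kP_k^{g''_k}\to\bigoplus_kP_k^{g'_k}$, where the $P_k$ are the indecomposable projective $\C B$-modules.

A general representation $Y'$ of $B$ of dimension vector $t\delta$ has a minimal projective resolution of exactly this shape, because each map $\bigoplus_{l\to k}Y'_l\to Y'_k$ has maximal rank. Hence $Y$ is a general representation of dimension vector $t\delta$. If $t=1$, the only quotient is $Y$ itself. If $t=2$, then $B$ is a cycle, all maps of $Y$ are invertible, and its monodromy has two distinct eigenvalues. This gives exactly two quotients.
\cqfd

\begin{Lem}\label{parity}
For a M\"obius band, $\dim\tE_{\bi,\ba^0}$ is even and $\dim\tE_{\bi,\ba}$ is odd.
\end{Lem}

\proof
The variety $\tE_{\bi,\ba}$ is a vector bundle over a product of partial flag varieties. Its dimension is
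\[
D(\ba)=\sum_{k<l,\ i_k=i_l}a_ka_l+\sum_{k<l,\ i_l\to i_k}a_ka_l,
\]
where $i_l\to i_k$ refers to an arrow of $Q$. All multiplicities in $T'$ and $T''$ are even. By (\ref{pres}), all $a^0_k$ are even, and so is $D(\ba^0)$. Moreover $a_k\equiv\delta_k-\delta_{k^-}\pmod2$. Extend $\delta$ by zero to all symbols $i_p$. The sums over $k$ telescope, and we get
\[
D(\ba)\equiv\sum_{i,p}\bigl(\delta(i_p)+\delta(i_{p-2})\bigr)
\Bigl(\delta(i_{p-2})+\sum_{i\to j}\delta(j_{p-1})\Bigr)\pmod 2.
\]
The right-hand side counts each vertex and each arrow of $\Gamma_S$ once. A M\"obius band has the same odd number of vertices, of rails and of rungs. So $D(\ba)$ is odd.
\cqfd

\subsection{}
Formula (\ref{semi}), Propositions~\ref{count} and~\ref{schemes}, and Lemma~\ref{parity} now give the following.

\begin{Thm}\label{detailed}
Let $\bi$ be a reduced lattice word.
\begin{itemize}
\item[(i)] Suppose that $\Gamma$ contains a M\"obius band. Then there are an orbit $O$ and monomials $\theta_{\bi,\ba^0}$, $\theta_{\bi,\ba}$ in which $f_O$ has coefficients $1$ and $2$, while $\Eu_O$ has coefficients $(-1)^{\dim O}$ and $-2(-1)^{\dim O}$.
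\item[(ii)] Suppose that $\Gamma$ contains a tripod. Then there are an orbit $O$, an integer $c\ge1$, and a monomial $\theta_{\bi,\ba}$ in which $f_O$ has coefficient $c$, while $\Eu_O$ has coefficient $\pm(c+1)$.\cqfd
\end{itemize}
\end{Thm}

\section{Examples}\label{ex}

We number the Dynkin diagrams as in Bourbaki, and we name an arrow of $\Gamma$ by its two ends, in either order. To list the triangles of $\Gamma_S$, one takes each arrow $i_p\to i_{p+2}$ of $\Gamma_S$ together with each $j_{p+1}\in S$ such that $j$ is adjacent to $i$.

\subsection{}\label{D6}
Let $Q$ be of type $D_6$, with edges $12,\,23,\,34,\,45,\,46$. Consider the lattice word
\[
\bi=3\mid 2\,4\mid 1\,3\,5\mid 2\,4\mid 1\,3\,5\,6\mid 2\,4\mid 1\,3\,5\,6\mid 2\,4\mid 1\,3\,6\mid 2\,4\mid 3,
\]
whose blocks correspond to $p=1,\ldots,11$. It has $26$ letters. Its product is the signed permutation $[-2,-1,-3,6,5,-4]$, which has length $26$, so $\bi$ is reduced. Let $S$ consist of all non-final positions except $3_5$:
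\[
\begin{array}{ccccccccc}
&&1_3&&1_5&&1_7\\
&2_2&&2_4&&2_6&&2_8\\
3_1&&3_3&&&&3_7&&3_9\\
&4_2&&4_4&&4_6&&4_8\\
&&5_3&&5_5\\
&&&&6_5&&6_7
\end{array}
\]
The quiver $\Gamma_S$ has $19$ vertices, $38$ arrows and $19$ triangles. The triangles are spanned by the pairs of consecutive terms in the following cyclic list of the $19$ rungs:
\begin{gather*}
4_24_4,\ 4_45_3,\ 4_45_5,\ 4_44_6,\ 4_66_5,\ 4_66_7,\ 4_64_8,\ 4_83_7,\ 3_73_9,\ 3_72_8,\\
2_62_8,\ 2_61_7,\ 2_61_5,\ 2_41_5,\ 2_41_3,\ 2_22_4,\ 2_23_3,\ 3_13_3,\ 4_23_3.
\end{gather*}
The rails form the cycle with successive vertices
\[
4_2,5_3,5_5,4_6,3_7,2_6,2_4,3_3,4_4,6_5,6_7,4_8,3_9,2_8,1_7,1_5,1_3,2_2,3_1.
\]
It is not an oriented cycle, since $5_5$ is a sink. Thus $S$ is a M\"obius band.

If every $f_{O'}$ were a multiple of $\Eu_{O'}$, then the two pairs of coefficients in Theorem~\ref{detailed}(i) would be proportional, and they are not. The diagrams $D_n\ (n\ge6)$, $E_7$ and $E_8$ contain $D_6$ as a full subdiagram. For $d$ supported on this subdiagram, $E_d$ and $\La_d$ are those of type $D_6$. This proves Theorem~\ref{main}(i).

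\subsection{}\label{E8}
Let $Q$ be of type $E_8$, with edges $13,\,34,\,24,\,45,\,56,\,67,\,78$. Let $\bi$ be the lattice word with blocks $p=1,\ldots,30$, equal to $2\,3\,5\,7$ for odd $p$ and to $1\,4\,6\,8$ for even $p$. This is the bipartite reduced word of the longest element. Let $S$ consist of the following positions $i_p$:
\[
\begin{array}{c|l}
i&p\\ \hline
1&6,8,10,12\\
3&5,7,9,11,13,\ 17,19\\
2&3,5,\ 13,15,17\\
4&2,4,6,\ 12,14,16,18,20\\
5&1,3,\ 9,11,13,\ 19,21\\
6&2,4,6,8,10,12,14,16,18,20\\
7&3,5,7,9,\ 13,15,17,19
\end{array}
\]
The quiver $\Gamma_S$ has $49$ vertices, $101$ arrows and $51$ triangles. The only triangle without a rail has vertices $5_{11},5_{13},6_{12}$. The rung graph has centre $4_{12}4_{14}$. Its three arms, read from the centre, have lengths $2$, $20$ and $28$. The first one is
\[
4_{12}5_{13},\ 5_{11}5_{13}.
\]
The second one is
\begin{gather*}
4_{14}2_{13},\ 4_{14}2_{15},\ 4_{16}2_{15},\ 4_{16}2_{17},\ 4_{16}4_{18},\ 4_{18}3_{17},\ 4_{18}3_{19},\\
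4_{18}4_{20},\ 4_{20}5_{19},\ 5_{19}5_{21},\ 5_{19}6_{20},\ 6_{18}6_{20},\ 6_{18}7_{19},\ 6_{18}7_{17},\\
6_{16}7_{17},\ 6_{16}7_{15},\ 6_{14}7_{15},\ 6_{14}7_{13},\ 6_{12}6_{14},\ 5_{13}6_{12}.
\end{gather*}
The third one is
\begin{gather*}
4_{12}3_{13},\ 3_{11}3_{13},\ 3_{11}1_{12},\ 3_{11}1_{10},\ 3_91_{10},\ 3_91_8,\ 3_71_8,\ 3_71_6,\ 3_53_7,\\
3_54_6,\ 4_44_6,\ 4_42_5,\ 4_42_3,\ 4_24_4,\ 4_25_3,\ 5_15_3,\ 5_36_2,\ 6_26_4,\ 6_47_3,\\
6_47_5,\ 6_67_5,\ 6_67_7,\ 6_87_7,\ 6_87_9,\ 6_86_{10},\ 5_96_{10},\ 5_{11}6_{10},\ 5_{11}6_{12}.
\end{gather*}
The $50$ rails form three paths from $4_{12}$ to $4_{14}$, with interior vertices
\begin{align*}
&5_{11},5_9,6_8,6_6,6_4,5_3,4_4,3_5,1_6,1_8,1_{10},1_{12},3_{13};\\[1mm]
&2_{13},2_{15},2_{17},4_{18},5_{19},6_{18},6_{16},6_{14},5_{13};\\[1mm]
&3_{11},3_9,3_7,4_6,2_5,2_3,4_2,5_1,6_2,7_3,7_5,7_7,7_9,6_{10},6_{12},\\
&\qquad 7_{13},7_{15},7_{17},7_{19},6_{20},5_{21},4_{20},3_{19},3_{17},4_{16}.
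\end{align*}
These paths contain the sinks $5_{11}$, $5_{13}$ and $6_{12}$ respectively. So $B$ is connected and has no oriented cycle, and $S$ is a tripod.

Let $O$, $c$ and $\ba$ be given by Theorem~\ref{detailed}(ii). Write $\theta_{\bi,\ba}=\sum_{O'}k_{O'}b_{O'}$, with integers $k_{O'}$. Taking the coefficients of $f_O$ and of $\Eu_O$, and using (\ref{index}), we obtain
\[
\sum_{O'}k_{O'}s_{O,O'}=c,\qquad \sum_{O'}k_{O'}\mu_{O,O'}\equiv c+1\pmod2.
\]
Hence $s_{O,O'}\not\equiv\mu_{O,O'}\pmod 2$ for some $O'$. This proves Theorem~\ref{main}(ii).

\begin{remark}
{\rm
Both examples use the trivalent vertex of the Dynkin diagram. In type $A$, the quiver $\Gamma$ is a piece of the plane triangular lattice. Each arrow lies in at most two triangles, and the triangles can be coloured with two colours so that neighbours differ. Neither configuration of Definition~\ref{config} can then occur, so these constructions give no information in type $A$.
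}
\end{remark}

\section*{Main notation}

\begin{itemize}
\item[\S1.1] $E_d$, $G_d$, $\tE_{\bi,\ba}$, $\pi$, $\theta_{\bi,\ba}$, $b_O$, $\Eu_O$, $Z_O$, $\mu_{O',O}$.
\item[\S1.2] $\La$, $\La_d$, $\F_{M,\bi,\ba}$, $f_O$, $s_{O',O}$.
\item[\S2] $m_O$, $\widetilde N$, $h_\xi$.
\item[\S3.1] $k^-$, $k(j)$, $J_{\le k}$, $T_k$, $T$, $\E$.
\item[\S3.2] $i_p$, $\Gamma$.
\item[\S4.1] $S$, $\delta$, $\Gamma_S$, $B$, $\GG$, $\X$, $\X^\circ$.
\item[\S4.3] $T'$, $T''$, $\ba^0$, $\ba$.
\end{itemize}

\end{document}
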